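\documentclass[pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Coupling-independent spectra of the $N$-qubit quantum Rabi model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the levels of the $N$-qubit quantum Rabi model whose energy is independent of the common qubit-photon coupling. Without any ansatz, we prove that their eigenstates contain finitely many photons and exist only for even $N$, whatever the interaction between the qubits. For non-interacting qubits with arbitrary nonzero splittings we determine all such levels for every $N$. Apart from dark states, only the energies $\omega$ and $3\omega$ occur. Interactions lift this restriction. Four identical qubits with a suitable XYZ exchange have an infinite ladder of levels $E=n\omega$ at every coupling, with closed-form eigenstates that are entangled with the field and contain $n-1$, $n$ and $n+1$ photons. With XYZ exchange alone, four is the smallest number of qubits that allows this, while two suffice if they carry opposite biases $\pm\omega/2$. For every even $N$ we also construct a one-photon eigenstate that entangles $N$ inequivalent qubits.
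\end{abstract}

\maketitle

\section{Introduction}

The quantum Rabi model \cite{jc} couples a two-level system to one mode of the radiation field. Circuit QED now reaches couplings at which its counter-rotating terms cannot be dropped \cite{niem,yosh}. The spectrum is known through the zeros of a transcendental function \cite{braak}, but eigenstates of elementary form occur only at isolated values of the coupling.

With more qubits there are eigenstates that exist at every coupling and have constant energy. The simplest are the dark states, in which identical qubits form singlets and decouple from the field \cite{rod}. Following a numerical observation in Ref.~\cite{chil}, Peng \emph{et al.} \cite{p14} found that two inequivalent, equally coupled qubits can have a state of constant energy which is entangled with the field and contains at most one photon. With XYZ exchange they obtained a second state with at most three photons. They conjectured that such ``dark-like'' states require an even number of qubits, and they asked for the algebraic structure behind them.

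Later work used an ansatz with finitely many photons. Reference~\cite{p17} found one-photon states for more qubits, including a three-qubit state with unequal couplings, so the conjecture can only hold in the setting of identical couplings. The states given there for larger $N$ are products with singlets, and the problem of finding all dark-like states for arbitrary $N$ was left open. One-photon states are also known for several modes, where they yield fast protocols for $W$ states \cite{p21}, and for two biased qubits \cite{lei}. Lin \emph{et al.} \cite{lin} found a three-photon state of two non-interacting qubits, and argued by counting equations that there is none with more photons. All of these dark-like states have at most three photons. Infinite families are known in the rotating-wave approximation \cite{lei}, but to our knowledge not in the full model.

Here we treat any number of equally coupled qubits. We prove that the finite-photon form is forced, and with it the conjecture of Ref.~\cite{p14}, for arbitrary qubit-qubit interactions. For non-interacting qubits we solve the classification problem for all $N$. We then show that interacting qubits can have infinitely many dark-like levels, with unbounded photon number, for one fixed set of qubit parameters. We also find the numbers of qubits for which this is possible.

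Section~\ref{s2} contains the general properties and the classification. Section~\ref{s3} gives the new solutions for interacting and biased qubits, and Sec.~\ref{s4} concludes. Three algebraic steps are carried out in the appendices.

\section{Exceptional solutions of the $N$-qubit quantum Rabi model}\label{s2}

\subsection{General form of the coupling-independent solutions}

With $\hbar=\omega=1$, the Hamiltonian is
\begin{equation}\label{H}
H(g)=H_0+g\,xX,\qquad H_0=\hat n+D,
\end{equation}
where $\hat n=a^\dagger a$, $x=a+a^\dagger$ and $X=\sum_{i=1}^N\sigma_{ix}$. For the moment $D$ is any Hermitian operator on the qubits, and we put $\delta=\|D\|$. For $N=2$ our $g$ is the coupling $g_1=g_2$ of Ref.~\cite{p14}.

The operators $H(g)$ form a self-adjoint holomorphic family of type (A) with compact resolvent. They therefore have a complete orthonormal set of eigenvectors $\chi_j(g)$ with eigenvalues $E_j(g)$, all analytic on the real axis (Theorem VII.3.9 of Ref.~\cite{kato}). We call $E$ a \emph{flat level} of multiplicity $\mu\ge1$ if exactly $\mu$ of the functions $E_j$ are identically $E$. Any number that is an eigenvalue on a whole interval of $g$ is a flat level. The corresponding $\chi_j(g)$ span the \emph{flat states}, which fill the whole eigenspace for all but countably many $g$. A flat state is \emph{dark} if it is a combination of Fock states times eigenvectors of $D$ annihilated by $X$. Otherwise it is \emph{dark-like}.

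Let $\chi(g)$ and $\chi'(g)$ be two of the eigenvectors belonging to a flat level $E$. Then
\[
(g-g')\langle\chi(g)|xX|\chi'(g')\rangle=0 .
\]
The matrix element vanishes for $g\ne g'$, and by continuity in $g$ also for $g=g'$. Since $(H_0-E)\chi'(g')=-g'xX\chi'(g')$, we obtain
\begin{equation}\label{iso}
\langle v|H_0-E|v\rangle=0\qquad(v\in\mathcal L),
\end{equation}
where $\mathcal L$ is the span of the flat states of energy $E$ for all real $g$ together. By Eq.~\eqref{iso}, a vector of $\mathcal L$ vanishes if it is orthogonal to all eigenvectors of $H_0$ with eigenvalue at most $E$. There are finitely many of these, so $\mathcal L$ is finite dimensional.

Restricted to $\mathcal L$, the operator $H(g)-E$ is a finite matrix, linear in $g$, whose kernel has dimension $\mu$ for generic $g$. As for any singular matrix pencil \cite{gant}, Cramer's rule shows that this kernel is generically spanned by $\mu$ polynomial solutions
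\begin{equation}\label{poly}
\psi(g)=g^K\varphi_0+g^{K-1}\varphi_1+\dots+\varphi_K ,
\end{equation}
with $\varphi_j\in\mathcal L$, $\varphi_0\ne0$ and $K<\dim\mathcal L$. By continuity their values at $g\neq0$ span $\mathcal L$. We compare powers of $g$, use that $x$ is injective, and set $\varphi_j=0$ for $j>K$. This gives
\begin{equation}\label{rec}
X\varphi_0=0,\qquad (H_0-E)\varphi_j+xX\varphi_{j+1}=0\quad(j\ge0).
\end{equation}
The operator $H_0-E$ conserves the photon number $m$ and is invertible for $|m-E|>\delta$. Starting from $(H_0-E)\varphi_K=0$, we see that $\varphi_{K-k}$ contains only photon numbers with $|m-E|\le\delta+k$.

This bound can be made uniform. Let $v_M$ be the component of $\psi(g)$, $g\neq0$, with the largest photon number $M$. The eigenvalue equation at $M+1$ photons gives $Xv_M=0$. The one at $M$ photons then gives $\langle v_M|M+D-E|v_M\rangle=0$, so $M\le E+\delta$ throughout $\mathcal L$. For $m<E-\delta$ the operator $H_0-E$ is negative definite. By Eq.~\eqref{iso}, a vector of $\mathcal L$ is therefore determined by its components with $|m-E|\le\delta$. Hence $K<\dim\mathcal L\le W$, where $W=2^N(2\delta+1)$. Finally, $X\varphi_0=0$ requires $X$ to have the eigenvalue zero, which it has only for even $N$. We have proved the following.

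\medskip
\noindent\textbf{Result 1.} \emph{For any $D$, a flat level of $H(g)$ can exist only if $N$ is even. Its flat states are generically spanned by polynomials in $g$, and they contain only photon numbers}
\begin{equation}\label{window}
E-\delta-W\le m\le E+\delta .
\end{equation}

This proves the conjecture of Ref.~\cite{p14} for identical couplings. Within the finite-photon ansatz, the need for a singular coupling operator was noted in Ref.~\cite{p17}.

We will represent the Fock state $|m\rangle$ by $\mathrm{He}_m(x)/\sqrt{m!}$, where $\mathrm{He}_{m+1}=x\,\mathrm{He}_m-m\,\mathrm{He}_{m-1}$ and $\mathrm{He}_0=1$. Then $a+a^\dagger$ is multiplication by $x$, and the $\varphi_j$ are polynomials in $x$ that can be evaluated at $x=0$. For odd $L=2l+1$ the recurrence gives
\begin{equation}\label{eta}
\eta(x)\equiv\frac{\mathrm{He}_L(x)}{x}=\sum_{i=0}^{l}(-2)^{l-i}\,\frac{l!}{i!}\,\mathrm{He}_{2i}(x).
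\end{equation}
Since $\mathrm{He}_{2i}(0)=(-1)^i(2i-1)!!$, every term of this sum has the sign $(-1)^l$ at $x=0$.

\subsection{Complete solution for non-interacting qubits}\label{s2b}

Now let $D=\sum_i\Delta_i\sigma_{iz}$ with all $\Delta_i\neq0$. Conjugation with $\sigma_{ix}$ reverses the sign of $\Delta_i$, so we take $\Delta_i>0$. We sort the qubits into groups $r=1,\dots,R$, where group $r$ has $N_r$ members with the common value $\Delta_i=t_r$, and the $t_r$ are distinct. With sums running over group $r$, define
\[
h^{(r)}=\sum_i\sigma_{ix},\qquad e^{(r)}=\tfrac12\sum_i(\sigma_{iz}-i\sigma_{iy}),
\]
and $f^{(r)}=e^{(r)\dagger}$. These obey $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. We have $X=\sum_rh^{(r)}$ and $D=F_++F_-$, where
\begin{align}
F_+&=\sum_rt_re^{(r)},\qquad F_-=\sum_rt_rf^{(r)},\nonumber\\
C&\equiv[F_+,F_-]=\sum_rt_r^2h^{(r)} .
\end{align}
The operators $F_\pm$ change $X$ by $\pm2$.

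The qubit space is a direct sum of invariant sectors, each a tensor product of one spin-$j_r$ multiplet from every group. We can treat one sector at a time. In a trivial sector, with all $j_r=0$, we have $H=\hat n$ and obtain the dark states. Consider a solution \eqref{poly} in a nontrivial sector, and let $\varphi_1^{0}$ and $\varphi_1^{\pm}$ be the components of $\varphi_1$ with $X=0$ and $X=\pm2$.

The $X=0$ component of Eq.~\eqref{rec} for $j=0$ is $\hat n\varphi_0=E\varphi_0$. So $E$ is an integer $L\ge0$, and $\varphi_0=\mathrm{He}_L\,\kappa$ with a qubit vector $\kappa\ne0$ satisfying $X\kappa=0$. The other components give
\begin{equation}\label{first}
\mathrm{He}_L\,F_\pm\kappa\pm2x\,\varphi_1^\pm=0,
\end{equation}
and show that $\varphi_1$ has no part with $|X|>2$.

The vectors $F_\pm\kappa$ cannot both vanish. If they did, $\kappa$ would be annihilated by $C$ and by the repeated commutators of $C$ with $F_+$, which are multiples of $\sum_rt_r^{2k+1}e^{(r)}$. As the $t_r$ are distinct and positive, it would be annihilated by each $e^{(r)}$. It would then be the highest vector of the sector, which has $X=2\sum_rj_r\neq0$. Hence Eq.~\eqref{first} requires $\mathrm{He}_L(0)=0$. Thus $L$ is odd and $\varphi_1^\pm=\mp\frac12\eta F_\pm\kappa$.

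The $X=0$ component of Eq.~\eqref{rec} for $j=1$ is $(\hat n-L)\varphi_1^0+\frac12\eta\,C\kappa=0$. Its solution is
\[
\varphi_1^0=\tfrac12\zeta\,C\kappa+\mathrm{He}_L\,\kappa',\qquad\zeta=(L-\hat n)^{-1}\eta ,
\]
with some qubit vector $\kappa'$. We evaluate the components with $X=\pm4$ and $X=\pm2$ at $x=0$, where $\varphi_2$ and $\kappa'$ drop out. By Eq.~\eqref{eta}, the numbers $\eta(0)$, $\zeta(0)$ and $[(L-\hat n)\eta](0)$ are nonzero and have the same sign. We obtain
\begin{equation}\label{cond}
F_\pm^2\kappa=0,\qquad F_\pm(C\pm\nu)\kappa=0,
\end{equation}
where $\nu=[(L-\hat n)\eta](0)/\zeta(0)>0$.

The photon field has now been eliminated, and the energy enters only through $\nu$. We show in Appendix~\ref{appA} that Eqs.~\eqref{cond} force two of the $j_r$ to be $1/2$ and all others to be zero. The problem is thereby reduced to two qubits with different splittings.

For a pair of qubits we use the eigenstates $|\pm\rangle$ of $\sigma_x$, with $\sigma_z|\pm\rangle=|\mp\rangle$, and the Bell states
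\begin{align}\label{bell}
b_0&=\frac{|{+-}\rangle-|{-+}\rangle}{\sqrt2},& b_1&=\frac{|{+-}\rangle+|{-+}\rangle}{\sqrt2},\nonumber\\
b_2&=\frac{|{++}\rangle+|{--}\rangle}{\sqrt2},& b_3&=\frac{|{++}\rangle-|{--}\rangle}{\sqrt2}.
\end{align}
The operator $\sigma_{1x}+\sigma_{2x}$ annihilates $b_0$ and $b_1$, and connects $b_2\leftrightarrow b_3$ with matrix element $2$. The operator $\Delta_1\sigma_{1z}+\Delta_2\sigma_{2z}$ connects $b_0\leftrightarrow b_3$ with element $\Delta_2-\Delta_1$ and $b_1\leftrightarrow b_2$ with element $\Delta_1+\Delta_2$. In Appendix~\ref{appB} we use this basis to prove that only $L=1$ and $L=3$ occur, and to find the conditions for each.

It remains to count sectors. Spin $0$ occurs in a group only for even $N_r$, and spin $1/2$ only for odd $N_r$. In both cases the number of multiplets is the Catalan number $\mathcal C_k=\binom{2k}{k}/(k+1)$ with $k=\lceil N_r/2\rceil$. These multiplets are spanned by products of pair singlets, with one unpaired qubit if $N_r$ is odd. This completes the classification.

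\medskip
\noindent\textbf{Result 2.} \emph{For $N$ non-interacting qubits with $\Delta_i>0$, the flat levels are as follows.}

(i) \emph{If all $N_r$ are even, they are $E=0,1,2,\dots$, and all flat states are dark.}

(ii) \emph{If exactly two $N_r$ are odd, with $t_r=\Delta$ and $\Delta'$, the only possible ones are}
\begin{align*}
E&=1,&&\Delta+\Delta'=1\ \text{ or }\ |\Delta-\Delta'|=1,\\
E&=3,&&|\Delta-\Delta'|=2\ \text{ and }\ \Delta+\Delta'=\sqrt{21/5}.
\end{align*}
\emph{Each occurs exactly under the stated condition. Its flat states are combinations of products of one two-qubit dark-like state with pair singlets.}

(iii) \emph{In all other cases there are none.}

\emph{Every flat level has multiplicity $\prod_r\mathcal C_{\lceil N_r/2\rceil}$.}
\medskip

The two-qubit states in (ii) are those of Refs.~\cite{p14} and \cite{lin}, and products with singlets appear in Ref.~\cite{p17}. The new statement is that nothing else exists, for any number of qubits and any number of photons.

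\section{Exceptional solutions of the generalized $N$-qubit Rabi models}\label{s3}

We now allow XYZ exchange between the qubits,
\begin{equation}\label{xyz}
D=\sum_i\Delta_i\sigma_{iz}+\sum_{i<j}\ \sum_{\alpha=x,y,z}J^\alpha_{ij}\,\sigma_{i\alpha}\sigma_{j\alpha},
\end{equation}
which conserves the parity $(-1)^{\hat n}\prod_i\sigma_{iz}$. Result 1 still holds. Both restrictions in Result 2 are lifted: a dark-like state can have any number of photons, and it can involve all qubits.

\subsection{Infinite ladders of dark-like states}

Suppose that three qubit vectors $u$, $s_+$ and $s_-$ satisfy
\begin{equation}\label{crit}
Du=0,\qquad Xs_\pm=0,\qquad (D\pm1)s_\pm=-Xu\ne0 .
\end{equation}
For $n=0,1,2,\dots$ define
\begin{equation}\label{ladder}
\Psi_n=u|n\rangle+g\sqrt{n+1}\,s_+|n+1\rangle+g\sqrt n\,s_-|n-1\rangle .
\end{equation}
Equations~\eqref{crit} give
\begin{align*}
(H-n)\,u|n\rangle&=gXu\,\bigl(\sqrt{n+1}\,|n+1\rangle+\sqrt n\,|n-1\rangle\bigr),\\
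(H-n)\,s_\pm|n\pm1\rangle&=-Xu\,|n\pm1\rangle .
\end{align*}
Therefore $H(g)\Psi_n=n\Psi_n$ for every $n$ and every $g$. The vector $s_+$ cancels the emission of a photon and $s_-$ cancels its absorption. The states are dark-like because $X\Psi_n\neq0$. For $g\ne0$ they are entangled with the field, since $u$ and $s_+$ are linearly independent.

The simplest realization is a pair of qubits with equal splittings $\Delta\ne0$ and opposite biases,
\begin{equation}\label{bias}
D=\Delta(\sigma_{1z}+\sigma_{2z})+\tfrac12(\sigma_{1x}-\sigma_{2x}).
\end{equation}
The bias term exchanges $b_0$ and $b_1$ and annihilates $b_2$ and $b_3$. Thus $Db_3=0$, $Db_0=b_1$ and $Db_1=b_0+2\Delta b_2$. Equations~\eqref{crit} hold with $u=\Delta b_3$ and $s_\pm=-(b_1\mp b_0)$, so that
\begin{align}\label{psibias}
\Psi_n\propto{}&\Delta\bigl(|{++}\rangle-|{--}\rangle\bigr)|n\rangle-2g\sqrt{n+1}\,|{-+}\rangle|n+1\rangle\nonumber\\
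&-2g\sqrt n\,|{+-}\rangle|n-1\rangle .
\end{align}
No condition on $\Delta$ or $g$ is needed. This family differs from the one-photon state of Ref.~\cite{lei}, which for equal couplings has equal biases.

The bias breaks the parity. To stay within the class \eqref{xyz}, we let a second pair of qubits supply it:
\begin{align}\label{four}
D={}&\Delta\sum_{i=1}^4\sigma_{iz}+\sum_{\alpha}J_\alpha(\sigma_{1\alpha}\sigma_{2\alpha}-\sigma_{3\alpha}\sigma_{4\alpha})\nonumber\\
&+\tfrac14(\sigma_{1x}-\sigma_{2x})(\sigma_{3x}-\sigma_{4x}),
\end{align}
with
\begin{equation}\label{tune}
\Delta^2=(J_x-J_z)(J_y-J_z)\ne0 .
\end{equation}
An example is Ising exchange, $J_x=J_y=0$ and $J_z=\Delta$. The operator $\sum_\alpha J_\alpha\sigma_{1\alpha}\sigma_{2\alpha}$ is diagonal in the basis \eqref{bell}, with eigenvalues
\begin{align}\label{eps}
\epsilon_0&=-J_x-J_y-J_z,&\epsilon_1&=-J_x+J_y+J_z,\nonumber\\
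\epsilon_2&=J_x-J_y+J_z,&\epsilon_3&=J_x+J_y-J_z .
\end{align}
Write $|ij\rangle$ for $b_i$ on qubits $1,2$ times $b_j$ on qubits $3,4$. Then
\begin{align*}
D|00\rangle&=|11\rangle,\\
D|11\rangle&=|00\rangle+2\Delta\bigl(|21\rangle+|12\rangle\bigr),\\
D|31\rangle&=2(J_x-J_z)|31\rangle+2\Delta|32\rangle,\\
D|32\rangle&=2(J_y-J_z)|32\rangle+2\Delta|31\rangle,\\
D|13\rangle&=-2(J_x-J_z)|13\rangle+2\Delta|23\rangle,\\
D|23\rangle&=-2(J_y-J_z)|23\rangle+2\Delta|13\rangle .
\end{align*}
We choose
\begin{align}\label{ufour}
u&=\Delta\bigl(|31\rangle+|13\rangle\bigr)+(J_z-J_x)\bigl(|32\rangle-|23\rangle\bigr),\nonumber\\
s_\pm&=-\bigl(|11\rangle\mp|00\rangle\bigr).
\end{align}
Equation~\eqref{tune} gives $Du=0$. The operator $X$ annihilates $s_\pm$ and $|32\rangle-|23\rangle$, so
\[
Xu=2\Delta\bigl(|21\rangle+|12\rangle\bigr)=-(D\pm1)s_\pm .
\]
All of Eqs.~\eqref{crit} hold. The state $\Psi_n$ has parity $(-1)^{n+1}$, so each parity sector contains infinitely many dark-like levels. Every superposition of the $\Psi_n$ revives exactly after one period of the bare cavity, however large $g$ is.

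The ladder carries over to every even $N>4$. It suffices to replace $\sigma_{4\alpha}$ in Eq.~\eqref{four} by $\sum_{i=4}^N\sigma_{i\alpha}$. The four-qubit model is recovered on each multiplet in which these $N-3$ qubits have total spin $1/2$.

For $N=2$ the class \eqref{xyz} has no such ladder. To see this, write $\varphi_0=p_0(x)b_0+p_1(x)b_1$ in Eq.~\eqref{rec}. The $b_0$ and $b_1$ components for $j=0$ are $(\hat n+\epsilon_i-E)p_i=0$. So each $p_i$ is a multiple of a Hermite polynomial, and $E-\epsilon_0$ or $E-\epsilon_1$ is a nonnegative integer. The other two components show that $\varphi_1$ contains
\[
-\frac{(\Delta_2-\Delta_1)p_0}{2x}\,b_2-\frac{(\Delta_1+\Delta_2)p_1}{2x}\,b_3 .
\]
If this polynomial is nonzero, it has a vacuum component by Eq.~\eqref{eta}, and Eq.~\eqref{window} gives $E\le\delta+W$. If it is zero, $\varphi_0$ is a dark state, and we repeat the argument for the solution $\psi-g^K\varphi_0$ of lower degree. Hence all flat states above $\delta+W$ are dark, and only finitely many flat levels lie below. Combining this with Result 1, we obtain the following.

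\medskip
\noindent\textbf{Result 3.} \emph{There is a Hamiltonian of the form \eqref{H}, \eqref{xyz} with infinitely many dark-like levels if and only if $N$ is even and $N\ge4$. For the model \eqref{four}, \eqref{tune}, and for the biased pair \eqref{bias}, every $E=0,1,2,\dots$ is such a level, with eigenstate \eqref{ladder}.}

\subsection{One-photon states of $N$ inequivalent qubits}

Let $N$ be even, let the $\Delta_i$ be any distinct real numbers, and take the isotropic exchange
\begin{equation}\label{xxx}
J^\alpha_{ij}=\tfrac14(1-\Delta_i-\Delta_j).
\end{equation}
In terms of $\bm S=\frac12\sum_i\bm\sigma_i$ and $\bm A=\frac12\sum_i\Delta_i\bm\sigma_i$ we have
\[
D=2A_z-\bm A\cdot\bm S+\tfrac12\bm S^2+E_0,
\]
with $E_0=\frac34\sum_i\Delta_i-\frac38N$. Let $|I\rangle$ be the state with $\sigma_{iz}=1$ for $i\in I$ and $\sigma_{iz}=-1$ otherwise, and define
\begin{equation}\label{Omega}
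\Omega=\sum_{|I|=N/2}\ \frac{|I\rangle}{\prod_{i\in I,\,j\notin I}(\Delta_i-\Delta_j)} .
\end{equation}
This is a known vector, the level-one $SU(2)$ conformal block \cite{rv} or inhomogeneous Haldane--Shastry state \cite{cs}. With $S_\pm=S_x\pm iS_y$ and $A_\pm=A_x\pm iA_y$, it obeys
\begin{equation}\label{block}
S_+\Omega=0,\qquad A_+^2\Omega=0,
\end{equation}
which are the algebraic equations of such a block \cite{fsv}. A short proof is included in Appendix~\ref{appC}. In particular $\Omega$ is a singlet.

Put $u=A_+\Omega$. Then $S_+u=0$ and $S_zu=u$, so $\bm S^2u=2u$. From $[S_-,A_+]=-2A_z$ we get $Xu=S_-u=-2A_z\Omega$. Applying $S_-$ to $A_+^2\Omega=0$ gives $A_+A_z\Omega=-A_zu$. Therefore
\[
\bm A\cdot\bm S\,u=A_zu+\tfrac12A_+S_-u=2A_zu .
\]
It follows that $Du=(E_0+1)u$ and $(D-E_0)\Omega=2A_z\Omega=-Xu$. Together with $X\Omega=0$, these relations give the eigenstate below.

\medskip
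\noindent\textbf{Result 4.} \emph{For every even $N$ and all distinct $\Delta_i$, the model with exchange \eqref{xxx} has the flat level $E=E_0+1$, with eigenstate}
\begin{equation}\label{hs}
\psi=(A_+\Omega)\,|0\rangle+g\,\Omega\,|1\rangle .
\end{equation}

The state is dark-like because $A_z\Omega\ne0$. For $g\neq0$ no proper subset of the qubits factors out of it. Otherwise $\Omega$ would factorize and would have a fixed number of excitations in that subset, whereas all amplitudes in Eq.~\eqref{Omega} are nonzero. For $N=2$ and $\Delta_1+\Delta_2=1$ the exchange vanishes, and Eq.~\eqref{hs} is the even-parity state of Ref.~\cite{p14}. That state is thus the first member of a series built on level-one conformal blocks.

\section{Conclusion}\label{s4}

For identically coupled qubits, a level of constant energy requires an even number of qubits, and its photon numbers lie in a window whose width is independent of the energy and the coupling. Without qubit-qubit interaction we have found all such levels for every $N$. The known one- and three-photon states of two qubits, combined with singlets, exhaust the dark-like states. With exchange or bias, there can be a dark-like state at every integer energy, so an exactly harmonic ladder survives at arbitrarily strong coupling. Its realization in two qubits needs only equal couplings, equal splittings and the biases $\pm\omega/2$.

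The classification in Result 2 uses identical couplings, and the three-qubit state of Ref.~\cite{p17} shows that it must change when they differ. For interacting qubits we have given explicit families and the exact range of $N$ for infinite ladders, but no complete list. Our ladders for $N>4$ reduce to the four-qubit one, and it remains open whether there are others.

\appendix

\section{Reduction to two qubits}\label{appA}

Let $\kappa\ne0$ lie in a nontrivial sector and satisfy $X\kappa=0$ and Eqs.~\eqref{cond}. For $k\ge0$ define $e_k=\sum_rt_r^{2k}e^{(r)}$, and define $f_k$ and $h_k$ in the same way. Then
\[
[e_k,f_l]=h_{k+l},\quad[h_k,e_l]=2e_{k+l},\quad[h_k,f_l]=-2f_{k+l},
\]
and $X=h_0$, $C=h_1$. The invertible operator $\Lambda=\prod_rt_r^{h^{(r)}/2}$ commutes with $X$ and $C$, and
\[
\Lambda^{-1}F_+\Lambda=e_0,\qquad\Lambda^{-1}F_-\Lambda=f_1 .
\]
We also use the rotation of all qubits by $\pi$ about the $z$ axis. It maps $e_k\leftrightarrow f_k$, $h_k\to-h_k$ and $F_+\leftrightarrow F_-$, and leaves the system \eqref{cond} invariant.

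Put $p=(C+\nu)\kappa$ and $q=(C-\nu)\kappa$. Then $Xp=Xq=0$ and $F_+p=F_-q=0$. Since $p-q=2\nu\kappa$ and $F_\pm^2\kappa=0$, also $F_-^2p=F_+^2q=0$. The vectors $p$ and $q$ are not both zero, and by the rotation we may assume $p\ne0$.

The vector $v=\Lambda^{-1}p$ obeys $h_0v=e_0v=0$, so it is a singlet. It also obeys $f_1^2v=0$, and hence $e_1^2v=0$ by the rotation. From $[e_0,h_1]=-2e_1$ we find $e_0^2h_1v=0$ and $e_0^2h_1^2v=8e_1^2v=0$. This means that $F_+^2C^kp=0$ for $k=0,1,2$. The rotated argument gives $F_-^2C^kq=0$ for $k=0,1,2$.

Now $C^{k+1}\kappa=C^kq+\nu C^k\kappa$ and $F_-^2\kappa=0$, so $F_-^2C^k\kappa=0$ for $k=0,1,2$. Consequently $F_-^2C^kp=0$, that is, $f_1^2h_1^kv=0$, for the same $k$. We move $h_1$ to the left with
\begin{align*}
f_1^2h_1&=h_1f_1^2+4f_1f_2,\\
f_1^2h_1^2&=h_1^2f_1^2+8h_1f_1f_2+8(f_2^2+f_1f_3),
\end{align*}
and obtain
\begin{equation}\label{low}
f_1^2v=0,\qquad f_1f_2v=0,\qquad(f_2^2+f_1f_3)v=0 .
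\end{equation}

We claim that $f_kf_lv=0$ for all $k,l\ge0$. The argument is modeled on the quadratic relations in level-one representations of affine $sl_2$ \cite{lp}. The $f_k$ commute and $f_0v=0$, so we may take $k,l\ge1$. We use induction on $m=k+l$. The cases $m=2,3$ are contained in Eq.~\eqref{low}.

Let $m\ge4$ and put $z_j=f_jf_{m-j}v$, so that $z_j=z_{m-j}$. Take $i,k,l\ge1$ with $i+k+l=m$. By induction $f_kf_lv=0$, and applying $f_ie_0$ gives $f_i(h_kf_l+f_kh_l)v=0$. We move $h_k$ and $h_l$ to the left, where they act on $f_if_lv=0$ and $f_if_kv=0$. The commutators leave
\begin{equation}\label{triple}
z_i+z_k+z_l=0 .
\end{equation}
For $m=4$ this is $2z_1+z_2=0$, while Eq.~\eqref{low} gives $z_1+z_2=0$. Hence all $z_j$ vanish. For $m\ge5$, the choice $i=1$ gives $z_1+z_k+z_{k+1}=0$ for $1\le k\le m-2$. So $z_j=z_1$ for odd $j$ and $z_j=-2z_1$ for even $j$. The choice $i=k=2$ gives $2z_2+z_4=-6z_1=0$. This proves the claim.

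The $t_r^2$ are distinct, so each $f^{(r)}$ is a linear combination of the $f_k$. Thus $f^{(s)}f^{(r)}v=0$ for all $r$ and $s$. Up to a factor, the only vector of the sector annihilated by all $f^{(s)}$ is the lowest one, with $X=-2\sum_rj_r\neq0$. Since $v$ has $X=0$, some $f^{(r)}v$ is nonzero. It is then the lowest vector and has $X=-2$, so $\sum_rj_r=1$. A single spin $1$ contains no singlet $v$. The sector therefore consists of two spins $1/2$.

\section{Flat levels of two non-interacting qubits}\label{appB}

Let $\Delta_1\neq\Delta_2$ be positive, and let $E=L$ be odd, as required by Sec.~\ref{s2b}. In a parity sector the pairs $(b_0,b_3)$ and $(b_1,b_2)$ alternate with the photon number $m$. Let $\alpha_m$ be the amplitude of $b_0$ or $b_1$, and $\beta_m$ that of its partner. The eigenvalue equation is
\begin{align*}
(m-L)\alpha_m+c_m\beta_m&=0,\\
(m-L)\beta_m+c_m\alpha_m&=-2g\bigl(\sqrt m\,\beta_{m-1}+\sqrt{m+1}\,\beta_{m+1}\bigr).
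\end{align*}
Here $c_m$ alternates between $\Delta_2-\Delta_1$ and $\Delta_1+\Delta_2$, and the two orders correspond to the two parities.

For $g\ne0$, a solution with largest photon number $M$ has $\beta_M=0$ and $\alpha_M\neq0$, so $M=L$. Eliminating the $\alpha_m$, we find that such solutions correspond one-to-one to solutions of
\begin{equation}\label{tri}
(d+2g\tilde x)\beta=0,\qquad d_m=\frac{c_m^2-(L-m)^2}{L-m}.
\end{equation}
Here $d$ is diagonal and $\tilde x$ is $a+a^\dagger$ truncated to the sites $0\le m\le L-1$. Apart from normalization, this is the three-term recurrence of Ref.~\cite{p14}. Its solution space has dimension at most one.

If $L$ is flat, Eq.~\eqref{tri} has a polynomial solution $\beta=\sum_kg^k\beta^{(k)}$ with $\beta^{(0)}\ne0$, and
\begin{equation}\label{chain}
d\beta^{(0)}=0,\qquad d\beta^{(k+1)}=-2\tilde x\beta^{(k)} .
\end{equation}
Choose a site $n$ with $\beta_n^{(0)}\ne0$. By the symmetry $\beta_m(g)\to(-1)^m\beta_m(-g)$, we may assume that $\beta^{(k)}$ is supported on $m\equiv n+k\pmod 2$. We have $d_n=0$, so $c\equiv|c_n|=L-n$ is an integer. No other $d_m$ with $m\equiv n$ vanishes, so we may take $\beta^{(0)}=|n\rangle$. Let $c'$ be the other value of $|c_m|$.

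For $L=1$ the condition is $c=1$, and it is clearly sufficient. Now let $L\ge3$. Equation~\eqref{chain} for $k=0$ shows that $d_{n\pm1}\ne0$ whenever these sites exist. For $k=1$, its component at site $n$ is
\begin{equation}\label{second}
\frac{n+1}{d_{n+1}}+\frac{n}{d_{n-1}}=0,
\end{equation}
where a term is absent if its site does not exist. A single term cannot vanish, so both sites exist. Thus $n\ge1$ and $c\ge2$.

The numbers $d_{n\pm1}$ have opposite signs, which means $c-1<c'<c+1$. It follows that no $d_m$ with $m\not\equiv n$ vanishes. So $\beta^{(1)}$ is supported on $n\pm1$, and $\beta^{(2)}$ on $n$ and $n\pm2$. Repeated use of Eq.~\eqref{chain} gives
\[
\langle\beta^{(2)}|d|\beta^{(2)}\rangle=\langle\beta^{(1)}|d|\beta^{(3)}\rangle=\langle\beta^{(0)}|d|\beta^{(4)}\rangle=0,
\]
that is,
\begin{equation}\label{fourth}
\frac{(n+1)(n+2)}{d_{n+1}^2\,d_{n+2}}+\frac{n(n-1)}{d_{n-1}^2\,d_{n-2}}=0 .
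\end{equation}
Here
\[
\frac1{d_{n+2}}=\frac{c-2}{4(c-1)},\qquad\frac1{d_{n-2}}=-\frac{c+2}{4(c+1)} .
\]
With these expressions, the term of a missing site ($c=2$ or $n=1$) is automatically zero. Using Eq.~\eqref{second}, we reduce Eq.~\eqref{fourth} to
\[
n(n+2)(c-2)(c+1)=(n^2-1)(c+2)(c-1).
\]
In terms of $y=2n+1\ge3$ this reads
\begin{equation}
y-2c=\frac3y-\frac4c .
\end{equation}
The left side is an odd integer, and the right side lies strictly between $-2$ and $1$. Both therefore equal $-1$. Substituting $y=2c-1$ gives $(c-1)(c-2)=0$. Hence $c=2$, $n=1$ and $L=3$.

Equation~\eqref{second} now gives $c'^2=21/5$. As $c'>c$, we must have $c=|\Delta_1-\Delta_2|$ and $c'=\Delta_1+\Delta_2$. Conversely, for $L=3$ the determinant of Eq.~\eqref{tri} is $d_0d_1d_2-4g^2(d_2+2d_0)$, which vanishes identically for these values. The conditions for $L=1$ and $L=3$ are each met in at most one parity sector, so these levels have multiplicity one.

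\section{The identities for $\Omega$}\label{appC}

Let $p=1$ for $S_+\Omega$ and $p=2$ for $\frac12A_+^2\Omega$. Fix a set $Q$ of $N/2+p$ qubits and put $\rho(t)=\prod_{j\notin Q}(t-\Delta_j)$, a polynomial of degree $N/2-p$. The coefficient of $|Q\rangle$, multiplied by $\prod_{i\in Q}\rho(\Delta_i)\ne0$, is
\[
\sum_{P\subset Q,\ |P|=p}\ \frac{\prod_{j\in P}\Delta_j^{\,p-1}\rho(\Delta_j)}{\prod_{i\in Q\setminus P,\ j\in P}(\Delta_i-\Delta_j)} .
\]
This is a symmetric function of the $\Delta_i$ with $i\in Q$. Its product with their Vandermonde determinant is an antisymmetric polynomial, so it is itself a polynomial in these variables. Each numerator has degree $p(N/2-1)$ in them, and each denominator has degree $pN/2$. A polynomial of negative degree is zero, which proves Eqs.~\eqref{block}.

\end{document}
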